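# PeV-Scale SUSY and GUT-Scale Cosmic Strings from Sgoldstino-Assisted F-term Hybrid Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study F-term hybrid inflation (FHI) and SUSY breaking in a $B-L$ extension of the MSSM with an approximate $R$ symmetry. Earlier versions of this setting need a tuned hilltop and reach string tensions of at most $G\mu_{\rm cs}\simeq1.1\cdot10^{-7}$. We generalize one term of the hidden-sector superpotential, leaving the field content, the Kähler potential and the SUSY-breaking vacuum unchanged. The sgoldstino then follows the inflaton along a valley which we solve in closed form, and it generates a monotonic plateau. For $B-L$ breaking scales of $(1-3)\cdot10^{16}$ GeV we find $n_{\rm s}=0.971-0.979$ and $G\mu_{\rm cs}=(1.5-11)\cdot10^{-6}$, in the region that pulsar timing favors for metastable strings. The amplitude of the curvature perturbation still ties the SUSY mass scale to the PeV region. An analytic upper bound on the gravitational-wave spectrum, including all loop harmonics, shows that sgoldstino domination keeps these heavy strings below the LIGO-Virgo-KAGRA limit.

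**Keywords:** Cosmology, Inflation, Supersymmetric Models

## 1. Introduction

*F-term hybrid inflation* (FHI) [1] is among the simplest links between inflation and supersymmetric (SUSY) unification. Three of its features matter here:

- An $R$ symmetry fixes its superpotential, and the inflaton stays well below the Planck mass.
- It can end with the breaking of $U(1)_{B-L}$, which forms *cosmic strings* (CSs). If these are metastable, their *gravitational waves* (GWs) can account for the NANOGrav 15-year (NG15) signal [2, 3].
- Its potential is so flat that it feels SUSY breaking, so inflationary data can probe the SUSY mass scale $\widetilde m$.

Lazarides and Pallis [4] and Pallis [5, 6] developed the last point. They coupled the *inflationary sector* (IS) to the *hidden sector* (HS) of Ref. [7] and obtained $\widetilde m\sim1$ PeV. In their model a soft tadpole nearly cancels the slope due to *radiative corrections* (RCs), as in Refs. [8]. The potential has a hilltop and a false minimum, and observable scales leave the horizon within 10% of both the hilltop and the critical point. The $B-L$ scale is $M\lesssim2.7\cdot10^{15}$ GeV. The tension is $G\mu_{\rm cs}\le9.2\cdot10^{-8}$ in Ref. [5] and $G\mu_{\rm cs}\le1.1\cdot10^{-7}$ in its update [6].

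Ref. [5] points out that NG15 would be better described with $M\sim10^{16}$ GeV and $G\mu_{\rm cs}\sim10^{-6}$. It suggests higher-order Kähler terms for this purpose, at the price that inflation no longer constrains $\widetilde m$. Such terms are known to raise $M$ [9]. Smooth FHI with a stabilized modulus also reaches the scale of *Grand Unified Theories* (GUTs) [10], but it forms no CSs. Metastable CSs can follow T-model Higgs inflation too [11], where the inflationary slope does not come from SUSY breaking.

We show that a GUT-scale $M$ and the link to $\widetilde m$ can be had together, with a minimal Kähler potential for the inflaton and no new superfields. We let the HS superpotential depend on the $R$-neutral ratio of the inflaton to a power of the goldstino superfield. This has the following consequences:

- The inflationary potential is monotonic. It has no hilltop or false minimum, and no cancellation between slopes is needed.
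- The spectral index is close to $1-(3-a)/2N_\star$, where $0<a<1$ is an exponent in the superpotential and $N_\star\simeq41$.
- $M$ lies at the GUT scale, and $G\mu_{\rm cs}$ is 14 to 100 times the largest value of Refs. [5, 6].
- The scalar amplitude $A_{\rm s}$ determines $\widetilde m$, which again lies in the PeV region. For this $\widetilde m$ the sgoldstino decays late enough to satisfy the *LIGO-Virgo-KAGRA* (LVK) limit.

Several ingredients are known. A plateau produced by a second field that tracks the inflaton is the idea of mutated hybrid inflation [12]. Inverse-power potentials from strong SUSY dynamics appear in Ref. [13]. The use of late entropy production to admit heavy metastable CSs is discussed in Refs. [5, 14]. What is new, to our knowledge, is that the tracking field is the sgoldstino. The parameter that sets the inflationary slope is then the one that sets the gravitino mass.

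We define the model in Sec. 2, find its vacuum in Sec. 3 and analyze inflation in Sec. 4. Reheating, GWs and the SUSY scale are treated in Secs. 5, 6 and 7, and Sec. 8 concludes. Appendix A gives a possible origin of the new term. We set $m_{\rm P}=2.435\cdot10^{18}$ GeV to unity unless units are shown.

## 2. Model Set-up

The gauge group is $\mathbb G_{B-L}=\mathbb G_{\rm SM}\times U(1)_{B-L}$, and the fields and charges are those of Ref. [5]. Besides the MSSM and three right-handed neutrinos, there are the inflaton $S$, a pair $\Phi,\bar\Phi$ with $B-L=\pm2$, and the goldstino superfield $Z$. The $R$ charges of $S$, $\Phi$, $\bar\Phi$ and $Z$ are $2$, $0$, $0$ and $2/\nu$, with $3/4<\nu<1$.

### 2.1 Superpotential

We take

$$W=\kappa S(\bar\Phi\Phi-M^2)+W_{\rm H}-\lambda Z^\nu\bar\Phi\Phi+W_{\rm Y}.\tag{1}$$

Here $W_{\rm Y}$ contains the MSSM Yukawa couplings and the neutrino mass terms of Ref. [5]. It vanishes on all configurations considered below. Our only change is

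$$W_{\rm H}=mZ^\nu(1+x)^a,\qquad x=\beta S/Z^\nu,\qquad 0<a<1.\tag{2}$$

All parameters are taken real and positive. Since $x$ is neutral, $W_{\rm H}$ has $R$ charge 2, and $m$ is its only scale. It reduces to the superpotential of Refs. [4–6] for $\beta=0$, and also at $S=0$. As in those works, it is an effective superpotential, to be used away from its singular points. We abbreviate

$$p=1-a,\qquad b=\nu p.\tag{3}$$

### 2.2 Kähler Potential

We keep the Kähler potential of Ref. [5]. Its relevant part is

$$K=|S|^2+|\Phi|^2+|\bar\Phi|^2+N\ln\left(1+\frac{|Z|^2-k^2(Z-Z^*)^4}{N}\right),\qquad N=\frac{4\nu^2}{3-4\nu}.\tag{4}$$

The $k$ term gives the $R$ axion a mass in the vacuum. The MSSM fields have canonical kinetic terms, and the term $\lambda_\mu Z^{*2\nu}H_uH_d+{\rm h.c.}$ generates the $\mu$ parameter. For numerical values we use $\nu=7/8$ and $k=0.1$, as in Ref. [5].

## 3. SUSY and $\mathbb G_{B-L}$ Breaking

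We first check that Eq. (2) preserves the vacuum. Consider the D-flat locus

$$S=0,\qquad\Phi=\bar\Phi=v,\qquad v^2=M^2-a\beta m/\kappa,\tag{5}$$

and choose $\lambda=m/(1+v^2)$. This is the choice which removes the vacuum energy in Refs. [4, 5]. On this locus $W=\lambda Z^\nu$, and for every $Z$

$$D_SW=\kappa(v^2-M^2)+a\beta m=0,\qquad D_\Phi W=D_{\bar\Phi}W=-\lambda vZ^\nu+vW=0.\tag{6}$$

The gradient of the supergravity (SUGRA) potential is

$$\partial_iV_{\rm F}=e^K\left(K^{j\bar l}\,D_iD_jW\,\overline{D_lW}-2\,D_iW\,\overline W\right).\tag{7}$$

For $i=S,\Phi,\bar\Phi$ only $j=Z$ can contribute. Since $K$ is a sum of single-field terms, $D_iD_ZW=(\partial_Z+K_Z)D_iW$, and this vanishes by Eq. (6). Hence $\partial_iV_{\rm F}=0$ for all $Z$, and the IS does not mix with $Z$ in the mass matrix.

The IS has the supersymmetric mass $\sqrt2\kappa v\sim10^{13}$ GeV, far above the soft terms, so it is stable. The new entry $|W_{SS}|\simeq ap\beta^2m$ is below 3% of this mass in all our examples.

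For real $Z$, define $\omega_Z=1+|Z|^2/N$. Using $1+\nu/N=3/4\nu$, the potential on the locus becomes

$$V_{\rm F}=e^{2v^2}\lambda^2\,\omega_Z^N\,|Z|^{2\nu-2}\left(\nu-\frac{3|Z|^2}{4\nu}\right)^2.\tag{8}$$

Up to its normalization this is the potential of Ref. [7]. It has a Minkowski minimum at $\langle Z\rangle=2\nu/\sqrt3$, where $\omega_Z=\omega\equiv2(3-2\nu)/3$. The light spectrum is therefore that of Refs. [5, 7], up to relative corrections of order $M^2$:

$$\widetilde m=m_{3/2}=\left(\frac{2\nu}{\sqrt3}\right)^{\nu}\omega^{N/2}m,\qquad m_z=\frac{3\omega}{2\nu}\widetilde m,\qquad m_\theta=12k\omega^{3/2}\widetilde m,\tag{9}$$

$$|\mu|=\lambda_\mu(4\nu^2/3)^\nu(5-4\nu)\,\widetilde m.\tag{10}$$

Here $m_z$ and $m_\theta$ are the masses of the $R$ saxion and the $R$ axion. For $\nu=7/8$ we have $\widetilde m=1.764\,m$, $m_z=1.43\,\widetilde m$ and $m_\theta=0.91\,\widetilde m$. In our examples $v$ equals $M$ to 0.1%, and we identify them. The observed dark energy needs a detuning far too small to affect what follows. We make no claim about its naturalness.

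## 4. Inflation Analysis

FHI takes place at $\Phi=\bar\Phi=0$, with $V_0=\kappa^2M^4=3H_{\rm I}^2$. We write $\sigma=\sqrt2|S|$ and $z=\sqrt2|Z|$. The waterfall fields have squared masses $\kappa^2(|S|^2\pm M^2)$, up to negligible corrections, so inflation ends at $\sigma_{\rm c}=\sqrt2M$.

### 4.1 Hidden Sector's Valley

Define

$$u=\frac{\partial_SW_{\rm H}}{\kappa M^2}=u_0(1+x)^{-p},\qquad U=\frac{W_{\rm H}}{\kappa M^2S}=\frac{1+x}{ax}\,u,\qquad u_0=\frac{a\beta m}{\kappa M^2}.\tag{11}$$

The $R$ symmetry gives $Z\partial_ZW_{\rm H}=\nu\kappa M^2S(U-u)$. For $k=0$ the tree-level potential is then exactly

$$\frac{V_{\rm F}}{V_0}=e^{|S|^2}\omega_Z^N\left\{\left|1-u+|S|^2(1-U)\right|^2+|S|^2\left|\frac{\nu\omega_Z(U-u)}{Z}-Z^*(1-U)\right|^2-3|S|^2|1-U|^2\right\}.\tag{12}$$

The $k$ term contributes only at order $|Z|^4$. We will find $u,U=O(|Z|^2)$ and $|Z|\sim10^{-3}$, so we expand:

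$$\frac{V_{\rm F}}{V_0}=1+C_{\rm HS}+\frac{|S|^4}{2}+\Delta,\qquad C_{\rm HS}=|Z|^2-2\,{\rm Re}\,u,\tag{13}$$

$$\Delta=|S|^2\left[4\,{\rm Re}(U-u)+\left|\nu(U-u)/Z-Z^*\right|^2\right]+O(|Z|^4,|S|^4|Z|^2,|S|^6).\tag{14}$$

The first term of $C_{\rm HS}$ is the Hubble-induced mass of $Z$. The second is new and comes from the interference of the two contributions to the F term of $S$. The soft tadpole, which is essential in Ref. [5], is now part of $\Delta$. We minimize $C_{\rm HS}$ first and estimate $\Delta$ afterwards.

**(a) Location.** $C_{\rm HS}$ depends on the phases only through $\psi=\arg x$, and it is even in $\psi$. Hence $\psi=0$ is stationary. At $\psi=0$ we have

$$x\partial_xu=-\frac{px}{1+x}\,u,\qquad(x\partial_x)^2u=\frac{px(px-1)}{(1+x)^2}\,u.\tag{15}$$

Since $\partial u/\partial\ln|Z|=-\nu x\partial_xu$, stationarity in $|Z|$ requires $|Z|^2=bxu/(1+x)$. The valley is thus given parametrically by

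$$|Z|^2=bu_0\,x(1+x)^{-1-p},\qquad|S|=x|Z|^\nu/\beta.\tag{16}$$

Introduce

$$y(x)=\nu\,\frac{px-1}{1+x},\qquad-\nu<y<b<1.\tag{17}$$

Differentiating Eq. (16) gives

$$\frac{d\ln|Z|^2}{d\ln x}=-\frac y\nu,\qquad\frac{d\ln|S|}{d\ln x}=1-\frac y2>\frac12.\tag{18}$$

So $|S|$ increases from 0 to $\infty$ with $x$. For each $\sigma$ there is exactly one stationary point with $\psi=0$.

**(b) Stability.** On the valley, Eq. (15) gives $(x\partial_x)^2u=y|Z|^2/\nu^2$. Therefore

$$\frac{\partial^2C_{\rm HS}}{\partial(\ln|Z|)^2}=2(2-y)|Z|^2,\qquad\frac{\partial^2C_{\rm HS}}{\partial\psi^2}=\frac{2y|Z|^2}{\nu^2},\tag{19}$$

and the mixed derivative vanishes. With $\psi=\arg S-\nu\arg Z$, the canonically normalized modes have

$$m_{{\rm I}z}^2=3(2-y)H_{\rm I}^2,\qquad m_{{\rm I}\psi}^2=3y\left(1+\frac{z^2}{\nu^2\sigma^2}\right)H_{\rm I}^2.\tag{20}$$

The valley is stable precisely when $x>1/p$. Since $x$ decreases during FHI, it is enough to impose this on the value $x_{\rm c}$ at $\sigma_{\rm c}$. For $x\gg1$ we have $y\to b$, and both masses are of order $H_{\rm I}$.

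**(c) Slope.** Because $z$ is stationary, the derivative along the valley equals the partial derivative at fixed $z$. Eqs. (15), (16) and (18) then give

$$C_{\rm HS}'=\frac{z^2}{\nu\sigma},\qquad C_{\rm HS}''=-\left[1+q(x)\right]\frac{z^2}{\nu\sigma^2},\qquad q(x)\equiv-\frac{d\ln z^2}{d\ln\sigma}=\frac{2y}{\nu(2-y)}.\tag{21}$$

A prime denotes $d/d\sigma$. The HS contribution is thus increasing and concave on the whole stable valley, whatever the parameters.

For $x\gg1$, up to relative corrections of order $1/x$,

$$|Z|^{2-b}=\frac{ab\,m\beta^a}{\kappa M^2|S|^p},\qquad C_{\rm HS}=-\frac{z^2}{\nu q}\propto-\sigma^{-q},\qquad q=\frac{2p}{2-b}.\tag{22}$$

We use this limit below. Our examples have $x>40$ throughout FHI.

**(d) Remainder.** For $x\gg1$ we have $u=|Z|^2/b$ and $U=u/a$. The leading part of Eq. (14) becomes

$$\Delta=|S|^2|Z|^2\left(\frac4{a\nu}+\frac{p^2}{a^2}\right).\tag{23}$$

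It changes $C'_{\rm HS}$ by the fraction $(1-q/2)(4/a+\nu p^2/a^2)|S|^2$. This is below 0.5% in our examples, and we drop it.

**(e) The $R$ phase.** The remaining combination of phases is the Goldstone mode of the $R$ symmetry, so it is light during FHI. The same is true in Ref. [5]: the two terms in its expression for $m_{{\rm I}\theta}^2$ cancel at leading order. Like that work, we set this phase to zero. CP invariance then forbids a linear contribution to the curvature perturbation. In any case its fluctuation, $H_{\rm I}/2\pi\sigma$, is less than 1% of the curvature perturbation $H_{\rm I}V_{\rm I}/2\pi V_{\rm I}'$.

### 4.2 Inflationary Potential

Adding the RCs from the waterfall fields [1], we obtain

$$V_{\rm I}=V_0\left(1+C_{\rm HS}+C_{\rm RC}+C_{\rm SUGRA}\right),\tag{24}$$

$$\frac{V_{\rm I}'}{V_0}=\frac{z^2}{\nu\sigma}+\frac{\kappa^2h(X)}{8\pi^2\sigma}+\frac{\sigma^3}2.\tag{25}$$

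Here $X=\sigma^2/\sigma_{\rm c}^2$ and

$$h(X)=X\left[(X+1)\ln\left(1+\tfrac1X\right)+(X-1)\ln\left(1-\tfrac1X\right)\right]=\sum_{j\ge1}\frac{X^{2-2j}}{j(2j-1)}.\tag{26}$$

All three terms of Eq. (25) are positive. The expansion of Sec. 4.1 needs $\sigma\ll a$, and at larger $\sigma$ the last term dominates all $Z$-dependent ones. So $V_{\rm I}$ is monotonic for $\sigma_{\rm c}<\sigma\ll1$.

### 4.3 Observational Requirements

A star marks the time when the pivot scale $0.05/{\rm Mpc}$ leaves the horizon. We define

$$\rho=\frac{\sigma_{\rm c}}{\sigma_\star},\qquad\vartheta=\frac{z_\star^2}{\nu\sigma_\star^2},\qquad\delta_{\rm R}=\frac{\kappa^2}{8\pi^2\vartheta\sigma_\star^2},\qquad\delta_{\rm G}=\frac{\sigma_\star^2}{2\vartheta},\qquad\delta=\delta_{\rm R}+\delta_{\rm G}.\tag{27}$$

The quantities $\delta_{\rm R}$ and $\delta_{\rm G}$ are the RC and SUGRA slopes in units of the HS slope. We set $h=1$, which changes the number of e-foldings by less than 0.2% in our examples.

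The single-field description is accurate to first order in $\vartheta\simeq0.007$. Indeed, the motion of $z$ corrects the kinetic term by $(dz/d\sigma)^2=q^2\nu\vartheta/4$. Also, the equation of motion of $z$ with the mass in Eq. (20) shows that it lags behind its minimum by the fraction $\simeq q\vartheta/2(2-b)$. Both are below 0.4% at the pivot scale.

**(a) Number of e-foldings.** With $\xi=\sigma/\sigma_\star$, Eqs. (22) and (25) give

$$\vartheta N_\star=\int_\rho^1\frac{\xi^{q+1}\,d\xi}{1+\delta_{\rm R}\xi^q+\delta_{\rm G}\xi^{q+4}}\simeq\frac{1-\rho^{q+2}}{q+2}-\delta_{\rm R}\frac{1-\rho^{2q+2}}{2q+2}-\delta_{\rm G}\frac{1-\rho^{2q+6}}{2q+6}.\tag{28}$$

The error of the last step lies between 0 and $\delta^2/(3q+2)$, which is below 1% of the integral in our examples. For matter domination between FHI and reheating, the required value is [5]

$$N_\star\simeq19.4+\frac23\ln\frac{V_0^{1/4}}{\rm GeV}+\frac13\ln\frac{T_{\rm rh}}{\rm GeV}.\tag{29}$$

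**(b) Normalization.** The condition $A_{\rm s}=V_{\rm I}^3/12\pi^2V_{\rm I}'^2=2.105\cdot10^{-9}$ [15] reads

$$\kappa M^2=2\pi\sqrt{3A_{\rm s}}\;\vartheta\sigma_\star(1+\delta),\qquad\text{so that}\qquad\delta_{\rm R}=\frac{3A_{\rm s}\vartheta(1+\delta)^2}{2M^4}.\tag{30}$$

**(c) Remaining observables.** The first slow-roll parameter is below $10^{-7}$, so $n_{\rm s}=1+2V_{\rm I}''/V_{\rm I}$ and $\alpha_{\rm s}=-2V_{\rm I}'V_{\rm I}'''/V_{\rm I}^2$. We find

$$n_{\rm s}=1-2\vartheta(q+1+\delta_{\rm R})+3\sigma_\star^2,\tag{31}$$

$$\alpha_{\rm s}=-2\vartheta^2(1+\delta)\left[(q+1)(q+2)+2\delta_{\rm R}+6\delta_{\rm G}\right],\qquad r=8\vartheta^2\sigma_\star^2(1+\delta)^2.\tag{32}$$

We compare with the combination of *Planck*, ACT and SPT data [16], which gives at 68% confidence

$$n_{\rm s}=0.9701\pm0.0034\ \ \text{(CMB)},\qquad n_{\rm s}=0.9742\pm0.0030\ \ \text{(CMB and DESI)}.\tag{33}$$

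### 4.4 Results

For small $\rho$ and $\delta$, Eqs. (28) and (31) reduce to

$$n_{\rm s}\simeq1-\frac1{N_\star}\left(1+\frac{1-a}{2+(1-\nu)(1-a)}\right)\simeq1-\frac{3-a}{2N_\star}.\tag{34}$$

For $N_\star=41$ and $\nu=7/8$, this lies between 0.964 and 0.976 for every $a$. The tilt is thus set by an exponent and does not rely on a balance of terms. Finite $\rho$ and $\delta_{\rm G}$ raise it by a few times $10^{-3}$.

This regime requires a large $M$. Since $\delta_{\rm R}/(1+\delta)^2\le1/4$, Eq. (30) implies $M^4\ge6A_{\rm s}\vartheta$. If the HS slope dominates the RCs and $n_{\rm s}\le0.98$, Eq. (31) with $q<2$ gives $\vartheta>2.5\cdot10^{-3}$. Hence $M\gtrsim6\cdot10^{15}$ GeV.

Given $M$, $a$ and $\rho$, Eqs. (27), (28) and (30) are algebraic equations for $\vartheta$, $\delta_{\rm R}$ and $\delta_{\rm G}$. Table 1 lists their solutions at four *benchmark points* (BPs), together with quantities derived in later sections. We used $N_\star=41$, and Eq. (29) returns $41.0\pm0.2$ at all four points.

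| | BP A | BP B | BP C | BP D |
|---|---|---|---|---|
| **Inputs** | | | | |
| $M$ ($10^{16}$ GeV) | 1 | 2 | 2 | 3 |
| $a$ | 1/4 | 1/3 | 1/2 | 1/2 |
| $\beta$ | 30 | 3000 | 150 | 4000 |
| $\sigma_\star/\sigma_{\rm c}$ | 2.5 | 2 | 2 | 2 |
| **Inflationary parameters** | | | | |
| $q$ | 1.116 | 0.941 | 0.640 | 0.640 |
| $\vartheta$ ($10^{-3}$) | 6.81 | 7.06 | 7.60 | 7.48 |
| $\delta_{\rm R}$ | 0.093 | 0.0053 | 0.0057 | 0.0012 |
| $\delta_{\rm G}$ | 0.015 | 0.038 | 0.036 | 0.081 |
| $\kappa$ ($10^{-3}$) | 3.24 | 1.27 | 1.36 | 0.93 |
| $z_\star$ ($10^{-3}m_{\rm P}$) | 1.12 | 1.83 | 1.89 | 2.82 |
| $x_{\rm c}$ | 41 | $6\cdot10^3$ | 330 | $9\cdot10^3$ |
| **Observables** | | | | |
| $n_{\rm s}$ | 0.971 | 0.974 | 0.977 | 0.979 |
| $-\alpha_{\rm s}$ ($10^{-4}$) | 7.1 | 6.2 | 5.5 | 5.8 |
| $r$ ($10^{-7}$) | 1.0 | 2.3 | 2.7 | 6.4 |
| $G\mu_{\rm cs}$ ($10^{-6}$) | 1.5 | 5.3 | 5.3 | 11 |
| **SUSY scale, reheating and GWs** | | | | |
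| $\widetilde m\beta^a$ (PeV) | 3.1 | 9.9 | 7.5 | 26 |
| $\widetilde m$ (PeV) | 1.3 | 0.68 | 0.61 | 0.41 |
| $T_{\rm rh}$ (MeV) | 66 | 24 | 20 | 11 |
| Bound on $\Omega_{\rm GW}(25\,{\rm Hz})$ ($10^{-9}$) | 1.8 | 1.9 | 1.8 | 1.9 |

*Table 1. Benchmark points for $\nu=7/8$, $k=0.1$ and $\mu=\widetilde m/3$. $T_{\rm rh}$ is quoted for $g_*=10.75$. Higher orders in slow roll shift $n_{\rm s}$ by about $10^{-3}$.*

BPs A and B reproduce the two central values in Eq. (33), and all four lie within $2\sigma$ of the second. The distance from the critical point, $\sigma_\star/\sigma_{\rm c}-1$, is 100–150%. In Ref. [5] it is 0.5–9.5%.

## 5. Reheating Process

We assume, as in Refs. [4–6], that after the waterfall the fields settle in the vacuum of Sec. 3. The sgoldstino then oscillates with Planckian amplitude and dominates the universe until it decays. The vacuum is unchanged, so we can take its decay width from Ref. [5].

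The decays into gravitinos and $R$ axions are closed by Eq. (9). Eliminating $\lambda_\mu$ with Eq. (10), the width into Higgs fields is

$$\Gamma_z=\frac{3\omega^2}{8\pi(5-4\nu)^2}\,\frac{\mu^2}{\widetilde m^2}\,m_z^3\simeq0.107\,\frac{\mu^2\widetilde m}{m_{\rm P}^2}.\tag{35}$$

Radiation domination begins when $H=2\Gamma_z/5$, at the temperature

$$T_{\rm rh}=\left(\frac{72}{5\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_zm_{\rm P}}\simeq0.127\ {\rm GeV}\left(\frac{10.75}{g_*}\right)^{1/4}\left(\frac{\mu^2\widetilde m}{{\rm PeV}^3}\right)^{1/2}.\tag{36}$$

*Big Bang Nucleosynthesis* (BBN) requires $T_{\rm rh}\ge4.1$ MeV for hadronic decays [17], that is,

$$\mu^2\widetilde m\gtrsim1.0\cdot10^{-3}\ {\rm PeV}^3.\tag{37}$$

## 6. Metastable CSs and Early Matter Domination

### 6.1 CS Tension

Since $\Phi=\bar\Phi=0$ during FHI, the CSs form at its end and are not diluted. We use the same tension formula as Ref. [5],

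$$G\mu_{\rm cs}\simeq\frac{M^2}{2m_{\rm P}^2}\,\frac{2.4}{\ln(16g^2/\kappa^2)},\qquad g=0.7.\tag{38}$$

Our BPs give

$$1.5\cdot10^{-6}\lesssim G\mu_{\rm cs}\lesssim1.1\cdot10^{-5}.\tag{39}$$

For metastable CSs, NG15 allows $10^{-8}\lesssim G\mu_{\rm cs}\lesssim2.4\cdot10^{-4}$ at 95% confidence, with a monopole mass near $8\sqrt{\mu_{\rm cs}}$ [2, 5]. Eq. (39) lies in the part of this range that Ref. [5] identifies as preferable but does not reach. Like that work, we assume the metastability and do not model the monopoles.

### 6.2 GWs from Metastable CSs with Low Reheating

With a standard thermal history, LVK would exclude these tensions. An early matter era replaces the high-frequency plateau of the spectrum with an $f^{-1/3}$ tail, which is built from high harmonics [18]. A truncated harmonic sum underestimates this tail, so we bound the full sum.

The GW abundance from loops is [19]

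$$\Omega_{\rm GW}(f)=\frac{8\pi(G\mu_{\rm cs})^2}{3H_0^2}\sum_{j\ge1}\frac{\Gamma j^{-4/3}}{\zeta(4/3)}\,\frac{2j}f\int dt\,R^5\,n\!\left(\frac{2jR}f,t\right).\tag{40}$$

Here $\Gamma=50$, $R$ is the scale factor with $R=1$ today, and $n(\ell,t)$ is the number density of loops per unit length. We make the following standard idealizations:

- Radiation domination starts suddenly at $t_{\rm rh}=5/4\Gamma_z$. Afterwards $R=(2H_rt)^{1/2}$, with $H_r=H_0\Omega_r^{1/2}$, and before that $R\propto t^{2/3}$. We ignore the dilution from later changes of $g_*$.
- Loops have the scaling densities of Ref. [19], and they break before matter-radiation equality.
- GWs from string segments are neglected.

Loop breaking and network collapse only reduce $n$ [20]. An upper bound computed without them therefore holds for any value of the monopole mass consistent with these assumptions.

Let $\gamma=\Gamma G\mu_{\rm cs}\le10^{-3}$ and $L=\ell+\gamma t$. Then $n\le\bar n$, where

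$$\bar n=\begin{cases}0.27\,t^{-2}L^{-2},&t<t_{\rm rh},\\ t^{-3/2}\phi(L),&t>t_{\rm rh},\end{cases}\tag{41}$$

$$\phi(L)=\frac{0.18}{\max(L,\,0.1t_{\rm rh})^{5/2}}+\frac{0.27}{t_{\rm rh}^{1/2}L^2}\,\Theta(0.181t_{\rm rh}-L).\tag{42}$$

The first term of $\phi$ bounds the loops born after $t_{\rm rh}$, which have $L>0.1t_{\rm rh}$. The second bounds those born earlier with $\ell<0.18t$, diluted by $R^{-3}$.

Since $\bar n$ does not increase with $\ell$, the function $j^{-1/3}\bar n(2jR/f,t)$ does not increase with $j$. Its sum over $j\ge1$ is therefore at most its integral over $j>0$, and

$$\Omega_{\rm GW}\le\frac{8\pi\Gamma(G\mu_{\rm cs})^2}{3\zeta(4/3)H_0^2}\left(\frac2f\right)^{1/3}I,\qquad I=\int dt\,R^{13/3}\int_0^\infty d\ell\,\ell^{-1/3}\,\bar n.\tag{43}$$

For $t>t_{\rm rh}$ we extend the time integral to $(0,\infty)$ and integrate at fixed $L$. In terms of the Euler beta function $B$,

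$$I_{>}\le\frac{(2H_r)^{13/6}}{\gamma^{5/3}}B\!\left(\tfrac53,\tfrac23\right)\int_0^\infty dL\,L^{4/3}\phi(L).\tag{44}$$

Here $B(5/3,2/3)=1.027$. The remaining integral equals

$$\left[0.18\cdot\tfrac{45}7\cdot10^{1/6}+0.81\cdot0.181^{1/3}\right]t_{\rm rh}^{-1/6}=2.157\,t_{\rm rh}^{-1/6}.$$

For $t<t_{\rm rh}$ the length integral is $0.27\,B(2/3,4/3)\,t^{-2}(\gamma t)^{-4/3}$, with $B(2/3,4/3)=1.209$. The time integral then supplies $\int_0^1\tau^{-4/9}d\tau=9/5$. Adding the two eras,

$$I\le\frac{(2H_r)^{13/6}}{\gamma^{5/3}\,t_{\rm rh}^{1/6}}\left(2.215+0.588\,\gamma^{1/3}\right).\tag{45}$$

The bracket is below 2.28 and $\zeta(4/3)=3.601$. We arrive at

$$\Omega_{\rm GW}(f)\le30\,\Omega_r\left(\frac{G\mu_{\rm cs}}{\Gamma^2}\right)^{1/3}\left(\frac{H_r}{f^2t_{\rm rh}}\right)^{1/6}.\tag{46}$$

With $\Omega_r=9.1\cdot10^{-5}$, $H_r=2.1\cdot10^{-20}\,{\rm s}^{-1}$ and Eq. (35), this becomes

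$$\Omega_{\rm GW}(25\ {\rm Hz})\le1.92\cdot10^{-9}\left(\frac{G\mu_{\rm cs}}{10^{-6}}\right)^{1/3}\left(\frac{\mu^2\widetilde m}{{\rm PeV}^3}\right)^{1/6}.\tag{47}$$

The LVK limit on a flat spectrum from the first part of the fourth observing run is $\Omega_{\rm GW}\le2.8\cdot10^{-9}$ [21]. The 2026 update reports an improvement by a factor 1.4 over the reprocessed earlier data [22]. We therefore adopt $2.0\cdot10^{-9}$ as a working limit. A sufficient condition for meeting it is

$$\mu^2\widetilde m\le1.28\ {\rm PeV}^3\left(10^{-6}/G\mu_{\rm cs}\right)^2,\tag{48}$$

and all four BPs satisfy it.

The matter era does not spoil the pulsar signal. Loops born before $t_{\rm rh}$ contribute only at

$$f\ge\frac{2R(t_{\rm rh})}{0.18\,t_{\rm rh}}\simeq3.4\cdot10^{-7}\ {\rm Hz}\left(\frac{\mu^2\widetilde m}{{\rm PeV}^3}\right)^{1/2}.\tag{49}$$

This is at least $3\cdot10^{-8}$ Hz at our BPs, above the frequency bins that determine the NG15 fit. Within the idealizations above, that fit applies unchanged.

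## 7. Predictions for the SUSY-Mass Scale

The parameter $m$ controls both the inflationary slope and the vacuum spectrum. We solve the first relation in Eq. (22) for $m$, insert $|Z_\star|^2=\nu\vartheta|S_\star|^2$, and use Eqs. (9) and (30). The result is

$$\widetilde m=\frac{4\pi\sqrt{3A_{\rm s}/2}}{ab\,\beta^a}\left(\frac{2\nu}{\sqrt3}\right)^{\nu}\omega^{N/2}\,(1+\delta)\,\vartheta\,(\nu\vartheta)^{1-b/2}\left(\frac{\sigma_\star}{\sqrt2}\right)^{3+(1-\nu)p}.\tag{50}$$

Every small factor here has a known origin. $A_{\rm s}$ is measured, and $\vartheta$ is close to $1/(q+2)N_\star$. The field value $\sigma_\star$ exceeds $\sqrt2M$, while the term $3\sigma_\star^2$ in Eq. (31) restricts it to $\sigma_\star\lesssim0.07$ for $n_{\rm s}\le0.98$. Parametrically,

$$\widetilde m\propto\sqrt{A_{\rm s}}\;N_\star^{b/2-2}\,\beta^{-a}\,\frac{M^3}{m_{\rm P}^2},$$

up to the small power $(1-\nu)p$ of $M$. For a GUT-scale $M$, our BPs give

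$$\widetilde m=(3-26)\,\beta^{-a}\ {\rm PeV}.\tag{51}$$

The stability condition $x_{\rm c}>1/p$ requires $\beta\gtrsim1$. Thus inflation alone limits $\widetilde m$ to a few tens of PeV at these points, and BBN limits it from below.

For $\mu=\widetilde m/3$, Eqs. (37) and (48) show that all our constraints are met in the window

$$0.21\ {\rm PeV}\lesssim\widetilde m\lesssim2.3\ {\rm PeV}\left(10^{-6}/G\mu_{\rm cs}\right)^{2/3}.\tag{52}$$

The upper end is conservative, because Eq. (46) is an upper bound. No fine adjustment of $\beta$ is needed. For example, the window corresponds to $11\lesssim\beta\lesssim5\cdot10^4$ at BP A and to $100\lesssim\beta\lesssim1300$ at BP C. These values of $\widetilde m$, with $\mu\ge\widetilde m/3$, lie in the range that Ref. [5] finds compatible with the Higgs boson mass in high-scale SUSY.

## 8. Conclusions

We replaced the HS superpotential $mZ^\nu$ of Refs. [4–6] by the $R$-symmetric expression in Eq. (2), which has two new dimensionless parameters. With the same fields, Kähler potential and SUSY-breaking vacuum, we obtained:

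- A stable inflationary valley in closed form, with a monotonic potential and no hilltop tuning.
- A spectral index controlled by one exponent, in agreement with current data.
- A $B-L$ scale of $(1-3)\cdot10^{16}$ GeV, against at most $2.7\cdot10^{15}$ GeV in Refs. [5, 6].
- CS tensions of $(1.5-11)\cdot10^{-6}$, against at most $1.1\cdot10^{-7}$, with Eq. (46) ensuring compatibility with LVK.
- A PeV-scale $\widetilde m$ that remains tied to inflation through Eq. (50).

Some limitations are shared with the earlier model. The minimal Kähler potential of $S$ and the metastability of the CSs are assumed. Baryogenesis and dark matter remain open at such low $T_{\rm rh}$.

We have also not followed the nonlinear evolution between the waterfall and the final vacuum. This deserves study, because $W_{\rm H}$ is singular at $Z=0$ and $x=-1$, and the potential tends to zero at $S=Z=0$ along $x=-1/p$, where $\partial_ZW_{\rm H}=0$. That direction costs an energy $2\kappa^2M^2|S|^2$. It is cheaper than Eq. (8) only for $|Z|\lesssim b\beta m/\sqrt2\kappa M\lesssim2\cdot10^{-5}$, far below the value $|Z|\gtrsim10^{-3}$ at the end of FHI.

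## Appendix A. A Possible Origin of $W_{\rm H}$

Consider a hidden $SU(N_c)$ theory with $N_c$ flavors $Q_i,\bar Q_i$ and dynamical scale $\Lambda$. Its anomaly-free $R$ symmetry leaves the quarks neutral, just like $\Phi$ and $\bar\Phi$. They can therefore couple to $S$ and $Z^\nu$ in the same way as in Eq. (1). Suppose that only one flavor couples to $S$:

$$W=y_1(Z^\nu+\beta S)\,\bar Q_1Q_1+y_2Z^\nu\sum_{i=2}^{N_c}\bar Q_iQ_i.\tag{A1}$$

For a quark mass matrix $m_Q$, gaugino condensation gives $W=N_c\Lambda^2(\det m_Q)^{1/N_c}$ [23]. This is Eq. (2), with

$$a=1/N_c,\qquad m=N_c\Lambda^2y_1^a\,y_2^{1-a}.\tag{A2}$$

The exponents in Table 1 correspond to $SU(4)$, $SU(3)$ and $SU(2)$, and $\beta$ is a ratio of two couplings.

In such a completion, stability of $Q_1$ until the end of FHI needs $y_1\beta>\kappa$. Its loops then multiply $\delta_{\rm R}$ by about $1+N_c(y_1\beta/\kappa)^2$. This is a small effect at BPs B–D when $y_1\beta$ is close to $\kappa$, but not at BP A. We offer the construction only as motivation. The results of the main text rest on Eq. (2) itself.
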